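\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dBL}{d_{\rm BL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Clustering throughout the Pad\'e table]{Clustering of zeros and poles throughout the Pad\'e table of a random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=\sum_{j\ge0}a_jz^j$ have independent real coefficients with mean zero, variance one and uniformly bounded densities. Dostoglou and Valettas proved that the zeros of the $[m,n]$-Pad\'e approximant of $f$ cluster uniformly around the unit circle when $m$ is much larger than $n\log n$. We remove the restriction on $n$: with probability $1-O(m^{-c})$, the zero distributions of all the approximants $[m,n]$, $n\ge0$, are within $m^{-c}$ of the uniform measure on the circle. The poles cluster as soon as $\min(m,n)$ is large. For $n\le m$ we bound the Erd\H os--Tur\'an ratio of the numerator by a power of $m$, also for log-concave coefficient vectors, and we prove clustering for discrete coefficients such as random signs.
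\end{abstract}

\maketitle

\section{Introduction}

Given a power series $f(z)=\sum_{j\ge0}a_jz^j$, there are polynomials $P_{mn}$ and $Q_{mn}\not\equiv0$, of degrees at most $m$ and $n$, with
\begin{equation}\label{pade}
Q_{mn}(z)f(z)-P_{mn}(z)=O(z^{m+n+1}).
\end{equation}
Their quotient is the $[m,n]$-Pad\'e approximant of $f$. When the $a_j$ are random noise, experiments going back to Froissart \cite{Fr}, see also \cite{BP}, show zeros and poles gathering along the unit circle. We ask for which $m$ and $n$ this happens. Clustering is measured by the bounded Lipschitz distance $\dBL(\nu_P,\mu)$ between the zero distribution $\nu_P$ of a polynomial and the uniform measure $\mu$ on the circle, or by the Erd\H os--Tur\'an ratio $L(P)$, which controls that distance.

Our starting point is the main theorem of Dostoglou and Valettas \cite[Theorem 3.2]{DV}. Suppose that the $a_j$ are independent and real, with mean zero, variance one, and L\'evy function $\mathcal L(a_j,\varepsilon)\le K\varepsilon$. They show that if
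\begin{equation}\label{oldrange}
m\ge C\delta^{-4}\,n\log(eKn/\delta),
\end{equation}
then, with probability at least $1-\delta$, one has $\log L(P_{mn})\le\delta^4m$ and therefore $\dBL(\nu_{P_{mn}},\mu)\le40\delta$. This range requires $n=O(m/\log m)$, so it misses the diagonal and every other ray $n=\lambda m$, $\lambda>0$, of the Pad\'e table.

Our main result, Theorem \ref{thm:all}, is that under the same hypotheses clustering needs no condition on $n$:
\begin{equation}\label{headline}
\Prob\Big(\sup_{n\ge0}\dBL(\nu_{P_{mn}},\mu)>m^{-c}\Big)\le CK^4m^{-c}.
\end{equation}
The proof has two parts, which meet when $n$ is slightly smaller than $m^2$.

The first part is Theorem \ref{thm:ratio}. It replaces the bound of order $\log m+n\log n$ behind \eqref{oldrange} by
\[
\log L(P_{mn})\le C(1+n/m)\log(eKm/\delta).
\]
Where \cite{DV} estimates Toeplitz determinants, we estimate least singular values. For an $n\times n$ Toeplitz matrix $A$ with independent diagonals as above, Proposition \ref{prop:smin} gives $\Prob(s_{\min}(A)\le\varepsilon)\le Kn^2\varepsilon$. The method is Wegner's \cite{W}, with the usual monotonicity of eigenvalues replaced by the observation that the gradient of an eigenvalue of a Hankel matrix is the square of a polynomial. Sen and Vir\'ag \cite{SV} used a Wegner-type argument for the limiting spectrum of symmetric Toeplitz matrices. For other work on the conditioning of random Toeplitz matrices see \cite{PSZ,MM,OK}.

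The second part treats very large $n$. There, in the spirit of de Montessus' theorem \cite{Mon}, $P_{mn}$ is nearly divisible by a polynomial formed from most of the $m$ innermost zeros of $f$. For complex Gaussian coefficients the zeros of $f$ were described by Peres and Vir\'ag \cite{PV}. Our hypotheses do not give a central limit theorem, and we show instead that the nonconstant Fourier coefficients of $zf'/f$ are small on circles close to the unit circle.

For fixed $m$, it is shown in \cite[Section 4]{DV} that the poles cluster, along a subsequence of $n$'s, around a random circle of radius less than $1$. Barone \cite{B1,B2} studied the mean density of the poles of near-diagonal approximants, and its concentration on the unit circle, for complex Gaussian and spherically distributed data. Corollary \ref{cor:both} shows that the poles cluster around the unit circle whenever $\min(m,n)\to\infty$. On the diagonal it gives the almost sure rate $\sqrt{\log m/m}$ for both zeros and poles.

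Section \ref{sec:prelim} contains the preliminaries, and Sections \ref{sec:ratio} and \ref{sec:all} contain the two parts just described. Section \ref{sec:discrete} proves clustering for $n\le m$ assuming only bounded first moments and $\mathcal L(a_j,\varepsilon)\le b<1$ at one scale. This includes random signs, for which the failure probability $5nb$ of \cite[Theorem 3.1]{DV} exceeds $1$. Section \ref{sec:lc} extends Theorem \ref{thm:ratio} to log-concave vectors. We do not prove \eqref{headline} in these last two settings. An Appendix proves the deterministic clustering criterion used throughout.

The coefficients $a_j$ are always real. The letters $C,c$ denote positive constants that may change from line to line, and they are universal except in Section \ref{sec:discrete}. We have not optimized the exponent in \eqref{headline}.

\section{Pad\'e, Toeplitz, and Wegner}\label{sec:prelim}

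For a power series $U$, write $[U]_j$ for its $j$-th coefficient, $[U]_{<N}$ for its part of degree less than $N$, and $\|U\|_p$ for the $\ell_p$-norm of its coefficients. Set $M_U(r)=\max_{|z|=r}|U(z)|$. If $\deg U\le d$, then
\[
\|U\|_2\le M_U(1)\le\|U\|_1\le\sqrt{d+1}\,\|U\|_2 .
\]
Integrals $\int d\theta$ are \emph{averages} over $[0,2\pi]$, and sets of angles are measured accordingly.

\subsection{Pad\'e formulas}
Call any solution $P=\sum p_jz^j$, $Q=\sum q_jz^j$ of \eqref{pade} a \emph{Pad\'e pair}. Put $a_j=0$ for $j<0$ and $A_m^{(n)}=(a_{m+i-l})_{0\le i,l<n}$. The equations $[Qf]_m=p_m$ and $[Qf]_j=0$ for $m<j\le m+n$ give
\begin{equation}\label{systems}
\begin{aligned}
A_m^{(n)}(q_1,\dots,q_n)^{\sf T}&=-q_0\,(a_{m+1},\dots,a_{m+n})^{\sf T},\\
A_{m+1}^{(n)}(q_0,\dots,q_{n-1})^{\sf T}&=-q_n\,(a_{m-n+1},\dots,a_m)^{\sf T},\\
A_m^{(n+1)}(q_0,\dots,q_n)^{\sf T}&=(p_m,0,\dots,0)^{\sf T}.
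\end{aligned}
\end{equation}
Since $\det A_m^{(n)}$ is a monic polynomial in $a_m$, all these matrices are almost surely invertible when the coefficients have a joint density. The Pad\'e pair is then unique up to a scalar, and $p_0p_mq_0q_n\ne0$. It is also coprime, because cancelling a common factor would produce another pair.

\subsection{Random Toeplitz matrices}
The L\'evy function is $\mathcal L(\xi,\varepsilon)=\sup_x\Prob(|\xi-x|<\varepsilon)$. Our basic assumption is that, for some $K\ge1$,
\begin{equation}\label{A}
\text{the $a_j$ are independent and }\mathcal L(a_j,\varepsilon)\le K\varepsilon\text{ for all $j$ and all }\varepsilon>0 .
\end{equation}
Each $a_j$ then has a density bounded by $K/2$. In this section and the next we use only two consequences.
\begin{itemize}
\item[P1:] If $Z\ge0$ is a function of the coefficients whose Lebesgue integral in the variable $a_j$ is at most $1$ for all values of the other variables, then $\E Z\le K/2$.
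\item[P2:] For $N\ge1$ and $f_N=\sum_{j\le N}a_jz^j$, we have $\Prob(|f_N(z)|\le\eta)\le\min\{K\eta,\ K^2\eta^2/|\im z|\}$.
\end{itemize}
The first bound in P2 follows from P1, and the second by conditioning on all $a_j$ with $j\ge2$.

Reversing the rows of $A_m^{(n)}$ gives the real symmetric matrix $H=(a_{m+n-1-i-l})_{0\le i,l<n}$. The least singular value $s_{\min}(A_m^{(n)})$ is the least modulus of an eigenvalue of $H$. For $v\in\mathbb R^n$ put
\[
V(z)=\sum_{i<n}v_iz^i,\qquad w(v)=\big\|[V^2]_{<m+n}\big\|_1 .
\]

\begin{lemma}\label{lem:wegner}
Assume \eqref{A} and let $\varepsilon,\beta>0$. The probability that $H$ has a unit eigenvector $v$ with eigenvalue in $[-\varepsilon,\varepsilon]$ and $w(v)\ge\beta$ is at most $Kn^2\varepsilon/\beta$.
\end{lemma}

\begin{proof}
Write $H=\sum_{j=0}^{m+n-1}a_jE_j$, where $E_j$ is the indicator matrix of the antidiagonal $i+l=m+n-1-j$. Then $\sum_j\operatorname{rank}E_j\le n^2$ and $\langle E_jv,v\rangle=[V^2]_{m+n-1-j}$. Let $Z_j$ be the maximum of $|\langle E_jv,v\rangle|$ over unit eigenvectors with eigenvalue in $[-\varepsilon,\varepsilon]$, or $0$ if there are none. On the event in question $\sum_jZ_j\ge\beta$.

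Fix all coefficients except $x=a_j$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, $H(x)$ has real-analytic eigenvalues $\lambda_i(x)$ and orthonormal eigenvectors $v_i(x)$. Outside a countable set of $x$, eigenvalues that agree at $x$ agree identically. Differentiating $Hv_i=\lambda_iv_i$ gives $\langle E_jv_i,v_l\rangle=\lambda_i'\delta_{il}$ whenever $\lambda_i\equiv\lambda_l$. For such $x$, therefore, every unit vector $v$ in the eigenspace of $\lambda_i$ satisfies $\langle E_jv,v\rangle=\lambda_i'$. By a change of variables,
\[
\int_{\mathbb R}Z_j\,dx\le\sum_i\int_{\{|\lambda_i|\le\varepsilon\}}|\lambda_i'|\,dx
=\int_{-\varepsilon}^{\varepsilon}\sum_i\#\{x:\lambda_i(x)=y\}\,dy\le2\varepsilon\operatorname{rank}E_j .
\]
The last step holds because, for all but finitely many $y$, $\prod_i(\lambda_i(x)-y)=\det(H(x)-y)$ is a nonzero polynomial in $x$ of degree at most $\operatorname{rank}E_j$. Now P1 gives $\E\sum_jZ_j\le Kn^2\varepsilon$, and we apply Markov's inequality.
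\end{proof}

For $\gamma\ge1$ and $\delta\in(0,1)$ set
\begin{equation}\label{Lambda}
B=eK\gamma/\delta,\qquad\Lambda=\max\Big\{\log(Bn),\ \frac nm\log(Bm)\Big\}.
\end{equation}
As $x^{-1}\log(Bx)$ decreases for $x\ge1$, the first term is the maximum when $n\le m$ and the second when $n\ge m$.

\begin{proposition}[Least singular value]\label{prop:smin}
Assume \eqref{A} and let $m,n\ge1$.
\begin{itemize}
\item[(a)] If $n\le m+1$, then $\Prob(s_{\min}(A_m^{(n)})\le\varepsilon)\le Kn^2\varepsilon$ for all $\varepsilon>0$.
\item[(b)] If $\E|a_j|\le\gamma$ for all $j$, then $\Prob(s_{\min}(A_m^{(n)})\le e^{-C\Lambda})\le C\delta$ for all $m,n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Here $\deg V^2<m+n$, so $w(v)=\|V^2\|_1\ge M_V(1)^2\ge1$ for every unit vector $v$. Apply Lemma \ref{lem:wegner} with $\beta=1$.

(b) By (a) we may take $n>m$. Replace $f$ by $f_{m+n-1}$, and put $r=(Bm)^{-8/m}$ and $\eta=(Bm)^{-4}$. Note that $1-r\ge1/(2m)$. We claim that, with probability at least $1-C\delta$,
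\begin{equation}\label{three}
\|f\|_1\le Bn,\qquad\sum_{j>m}j|a_j|r^j\le\eta/2,\qquad\min_{|z|=r}|f|\ge\eta .
\end{equation}
The first two bounds follow from Markov's inequality, the expectations being at most $2\gamma n$ and $6\gamma m^2r^m$. Likewise, outside probability $\delta$, the Lipschitz constant of $\theta\mapsto f(re^{i\theta})$ is at most $D=4\gamma m^2r/\delta$. If the third bound then fails, the set $\{\theta:|f(re^{i\theta})|\le2\eta\}$ has measure at least $c\min\{1,\eta/D\}$. By P2 and the integrability of $|\sin\theta|^{-1/2}$, its expected measure is at most $C\min\{K\eta,(K\eta)^{3/2}r^{-1/2}\}$. So this happens with probability at most $CK\eta+CK^{3/2}\eta^{1/2}\gamma m^2/\delta\le C\delta$, which proves the claim.

Assume \eqref{three}, and let $Hv=\lambda v$ with $\|v\|_2=1$. Split $Vf=U_0+U_1+U_2$ into the parts with degrees in $[0,m)$, $[m,m+n)$ and $[m+n,\infty)$. The coefficient vector of $U_1$ is $A_m^{(n)}v$, so $\|VU_1\|_1\le n|\lambda|$. Since $\deg VU_0<m+n$,
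\[
VU_0=[V^2f]_{<m+n}-[VU_1]_{<m+n},\qquad\text{and so}\qquad\|VU_0\|_1\le Bn\,w(v)+n|\lambda| .
\]
Let $z$ maximize $|V|$ on $|z|=r$. Then $|V(z)|\ge r^n$, and $|v_i|r^i\le|V(z)|$ for every $i$. A coefficient $a_j$ contributes to $U_2$ only if $j>m$, and then through at most $j$ terms. Hence $|U_2(z)|\le|V(z)|\eta/2$. Evaluating $V^2f=VU_0+VU_1+VU_2$ at $z$ gives
\[
\tfrac12\eta r^{2n}\le\tfrac12\eta|V(z)|^2\le Bn\,w(v)+2n|\lambda| .
\]
Put $\beta=\eta r^{2n}/(4Bn)$ and $\varepsilon=\delta\beta/(Kn^2)$. Then $|\lambda|\le\varepsilon$ forces $w(v)\ge\beta$, and by Lemma \ref{lem:wegner} such an eigenvector exists with probability at most $\delta$. Finally, $\log(1/\varepsilon)\le C\Lambda$.
\end{proof}

\subsection{A criterion for clustering}
For a nonzero polynomial $P=\sum_{j\le m}p_jz^j$, let $\nu_P=\frac1m\sum_{P(\zeta)=0}\delta_\zeta$, with multiplicities. For denominators, $n$ takes the place of $m$. Put
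\[
\dBL(\nu_P,\mu)=\sup_{\|\varphi\|_\infty+\|\varphi\|_{\rm Lip}\le1}\Big|\int\varphi\,d\nu_P-\int\varphi\,d\mu\Big|,
\qquad L(P)=\frac{\|P\|_1}{\sqrt{|p_0p_m|}} .
\]
The next statement is a variant of classical results \cite{ET,BSS,AB}. It is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:disc}
Let $P\not\equiv0$ have degree at most $m$, and let $0<s\le1$ and $\alpha>0$. If
\[
M_P(e^{-s})\ge e^{-\alpha ms}M_P(1)\quad\text{and}\quad M_P(e^s)\ge e^{(1-\alpha)ms}M_P(1),
\]
then $\dBL(\nu_P,\mu)\le C\sqrt\alpha$. In particular, $\dBL(\nu_P,\mu)\le C\sqrt{\log L(P)/m}$ when $p_0p_m\neq0$.
\end{proposition}

\section{Non-asymptotic clustering of zeros and poles}\label{sec:ratio}

\begin{theorem}[Erd\H os--Tur\'an ratios]\label{thm:ratio}
Assume \eqref{A} and $\E|a_j|\le\gamma$ for all $j$. Let $m,n\ge1$ and $\delta\in(0,1)$, with $B$ and $\Lambda$ as in \eqref{Lambda}. With probability at least $1-\delta$,
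\[
\log L(P_{mn})\le C\Big(1+\frac nm\Big)\log(Bm)\qquad\text{and}\qquad\log L(Q_{mn})\le C\Lambda .
\]
The first bound also holds for $n=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:smin}, P1 and Markov's inequality, the following hold with probability at least $1-C\delta$. The three matrices in \eqref{systems} have inverses of norm at most $e^{C\Lambda}$, and
\[
|a_0|\ge1/B,\qquad\sum_{j\le m}|a_j|\le Bm,\qquad\sum_{|j-m|\le n}|a_j|\le Bn .
\]
Normalize so that $\|Q_{mn}\|_2=1$. The first equation in \eqref{systems} gives $1\le|q_0|(1+Bne^{C\Lambda})$, the second gives the same for $q_n$, and the third gives $|p_m|\ge e^{-C\Lambda}$. Thus $q_0$, $q_n$, $p_m$ and $p_0=a_0q_0$ all have modulus at least $e^{-C\Lambda}$. On the other hand, $\|Q_{mn}\|_1\le\sqrt{n+1}$ and $\|P_{mn}\|_1\le Bm\sqrt{n+1}$. Since $\Lambda\le(1+n/m)\log(Bm)$, both bounds follow. For $n=0$ use $\Prob(|a_m|<1/B)\le\delta$ instead of \eqref{systems}. Replacing $\delta$ by $\delta/C$ affects only the constants.
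\end{proof}

In the setting of \eqref{oldrange} we may take $\gamma=1$. The conclusion $\log L(P_{mn})\le\delta^4m$ of \cite{DV} therefore holds whenever
\[
m\ge C\delta^{-4}\log(eK/\delta)\qquad\text{and}\qquad n\le c\,\delta^4m^2/\log(eKm/\delta).
\]
The order $\log m$ cannot be lowered uniformly in $n\le m$: for $n=0$ and standard Gaussian coefficients, $L(P_{m0})$ is typically of order $m$.

\begin{corollary}\label{cor:both}
Under the assumptions of Theorem \ref{thm:ratio}, with probability at least $1-\delta$,
\[
\dBL(\nu_{P_{mn}},\mu)\le C\frac{\sqrt{(m+n)\log(Bm)}}m,\qquad
\dBL(\nu_{Q_{mn}},\mu)\le C\sqrt{\frac{\log(B\min(m,n))}{\min(m,n)}} .
\]
Almost surely, both distances are $O(\sqrt{\log m/m})$ along the diagonal $n=m$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:disc}. For the last statement take $\delta=m^{-2}$ and use the Borel--Cantelli lemma.
\end{proof}

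\section{Clustering of zeros for denominators of any degree}\label{sec:all}

In this section $(a_j)_{j\ge0}$ satisfies \eqref{A}, $\E a_j=0$ and $\E a_j^2=1$. A finite vector as in \cite[Theorem 3.2]{DV} can be extended to such a sequence by independent standard Gaussians. Almost surely $f$ is holomorphic in the unit disc. For $0<t\le1/4$ and $z=e^{-t+i\theta}$ put
\[
F_t(\theta)=t^{1/2}f(z),\qquad G_t(\theta)=t^{3/2}zf'(z),\qquad X_t(\theta)=\frac{zf'(z)}{f(z)}=\frac{G_t(\theta)}{tF_t(\theta)} .
\]
Then $1/2\le\E|F_t(\theta)|^2\le1$ and $\E|G_t(\theta)|^2\le C$. Let $N(t)$ be the number of zeros of $f$ in $|z|<e^{-t}$.

\subsection{Small ball estimates}
Rudelson and Vershynin \cite[Theorem 1.1]{RV} proved that if a random vector has independent coordinates with densities bounded by $K$, then its orthogonal projection onto any $d$-dimensional subspace has density at most $(CK)^d$. Let $x_j\in\mathbb R^d$ be square summable, with $\Gamma=\sum_jx_jx_j^{\sf T}$ invertible. Conditioning on a far tail of the series and changing variables, we get that
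\begin{equation}\label{RV}
\textstyle\sum_ja_jx_j\quad\text{has density at most}\quad(CK)^d(\det\Gamma)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:ball}
For $0<t\le1/4$ and $\eta>0$:
\begin{itemize}
\item[(a)] $\Prob(|F_t(\theta)|\le\eta)\le CK\eta$ for every $\theta$;
\item[(b)] $\E\int\big((1+|G_t|)/|F_t|\big)^{3/2}\,d\theta\le CK^2$;
\item[(c)] $\iint\Prob(|F_t(\theta)|\le\eta,\ |F_t(\theta')|\le\eta)\,d\theta\,d\theta'\le C(K^4\eta^4+t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The real or the imaginary part has variance at least $1/4$, so \eqref{RV} applies with $d=1$.

(b) Write $F_t=F^0+F^1$ and $G_t=G^0+G^1$ according to the parity of $j$, and put $x=e^{-4t}$. For $l=0,1$, the covariance matrix of the planar vector $F^l(\theta)$ has eigenvalues
\[
\frac{te^{-2lt}}2\Big(\frac1{1-x}\pm\frac1{|1-xe^{4i\theta}|}\Big).
\]
Since $|1-xe^{4i\theta}|^2\ge(1-x)^2(1+\sin^22\theta)$, these are at least $c$ and $c\sin^22\theta$ respectively. By \eqref{RV}, for every $w\in\mathbb C$,
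\[
\Prob(|F^l-w|\le\eta)\le C\min\{K\eta,\ K^2\eta^2/|\sin2\theta|\}\le CK^2\eta^{7/4}|\sin2\theta|^{-3/4}.
\]
Hence $\E|F^l-w|^{-3/2}\le CK^2|\sin2\theta|^{-3/4}$. Conditioning on the coefficients of parity $l$ and applying this to $F^{1-l}$ gives
\[
\E\big[(1+|G^l|)^{3/2}|F_t|^{-3/2}\big]\le CK^2|\sin2\theta|^{-3/4}.
\]
Sum over $l$ and integrate in $\theta$.

(c) Let $S(\alpha)=t/(1-e^{-2t+i\alpha})$. The covariance matrix of $(F_t(\theta),F_t(\theta'))\in\mathbb R^4$ differs from $\frac12S(0)I$ by entries bounded by the maximum of $|S(\alpha)|$ over $\alpha\in\{2\theta,2\theta',\theta\pm\theta'\}$. We have $S(0)\ge1/2$ and $|S(\alpha)|\le Ct/\operatorname{dist}(\alpha,2\pi\mathbb Z)$. So the covariance is at least $I/8$ outside a set of pairs of measure $Ct$, and there \eqref{RV} applies with $d=4$.
\end{proof}

By (b), for each fixed $t$, almost surely $f$ has no zero on $|z|=e^{-t}$. Then $N(t)=\widehat X_t(0)$, where $\widehat X_t(k)=\int e^{-ik\theta}X_t\,d\theta$. In particular, $\E N(t)\le CK^2/t$.

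\subsection{Fourier coefficients of the logarithmic derivative}

\begin{lemma}\label{lem:char}
Let $(w_j)$ be a summable complex sequence, $\sigma=\sum|w_j|^4$, and $Y(\theta)=\sum_ja_j\re(w_je^{ij\theta})$. For every integer $k\ne0$,
\[
\E\Big|\int e^{-ik\theta}e^{iY(\theta)}\,d\theta\Big|^2\le C\sqrt\sigma .
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\le1$. Put $g_j(x,y)=1-\E\exp\big(ia_j\re(w_j(e^{ix}-e^{iy}))\big)$. The left side equals
\[
\iint e^{-ik(\theta-\theta')}\prod_{j\ge1}\big(1-g_j(j\theta,j\theta')\big)\,d\theta\,d\theta' .
\]
We have $|1-g_j|\le1$ and $\re g_j\ge0$. Since $a_j$ has mean zero and variance one, also $|g_j|+|\nabla g_j|\le C|w_j|^2$. The product therefore differs by at most $C\sigma$ from $e^{-S}$, where $S(\theta,\theta')=\sum_{j\ge1}g_j(j\theta,j\theta')$.

For $\lambda\in\mathbb Z^2\setminus\{0\}$ we have $\widehat S(\lambda)=\sum_{j\mid\lambda}\widehat g_j(\lambda/j)$. The vectors $\lambda/j$ are distinct positive multiples of one primitive vector, so $\sum_{j\mid\lambda}|\lambda/j|^{-2}\le2$. By Cauchy--Schwarz and Parseval,
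\[
\iint|S-\widehat S(0)|^2\le2\sum_{\lambda\neq0}\sum_{j\mid\lambda}|\lambda/j|^2\,|\widehat g_j(\lambda/j)|^2=2\sum_j\iint|\nabla g_j|^2\le C\sigma .
\]
The function $e^{-s}$ is $1$-Lipschitz on $\re s\ge0$. So we may replace $e^{-S}$ by the constant $e^{-\widehat S(0)}$ at a cost of $C\sqrt\sigma$. A constant contributes nothing because $k\ne0$.
\end{proof}

\begin{lemma}\label{lem:fourier}
There is a universal $c_0\in(0,1)$ such that $\E|\widehat X_t(k)|\le CK^2t^{c_0-1}$ for all $k\ne0$ and $0<t\le1/4$.
\end{lemma}

\begin{proof}
For $0<\eta\le1/2$ let $\Phi(u,v)=\chi(u,v)\,v/u$ on $\mathbb C^2=\mathbb R^4$. Here $0\le\chi\le1$ is a smooth cutoff, equal to $1$ on $\{2\eta\le|u|\le1/\eta,\ |v|\le1/\eta\}$ and supported in $\{\eta\le|u|\le2/\eta,\ |v|\le2/\eta\}$. We choose it so that the derivatives of $\Phi$ of order at most $6$ are bounded by $C\eta^{-C}$. Then
\[
\Phi(x)=\int_{\mathbb R^4}e^{i\langle\xi,x\rangle}\widehat\Phi(\xi)\,d\xi,\qquad\int_{\mathbb R^4}|\xi|\,|\widehat\Phi(\xi)|\,d\xi\le C\eta^{-C}.
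\]
By Lemma \ref{lem:ball}(a) and Chebyshev's inequality, $\Prob(\chi(F_t,G_t)\ne1)\le CK\eta$ for each $\theta$. Lemma \ref{lem:ball}(b) and H\"older's inequality then give
\[
\E\int|tX_t-\Phi(F_t,G_t)|\,d\theta\le CK^2\eta^{1/3}.
\]
For fixed $\xi$, the function $\langle\xi,(F_t,G_t)\rangle$ has the form in Lemma \ref{lem:char} with $|w_j|\le|\xi|\sqrt t\,(1+jt)e^{-jt}$, so that $\sigma\le C|\xi|^4t$. Consequently
\[
t\,\E|\widehat X_t(k)|\le CK^2\eta^{1/3}+C\eta^{-C}t^{1/4}.
\]
Take $\eta=t^c/2$ with $c$ small.
\end{proof}

\subsection{The innermost zeros of $f$}
From now on $m$ exceeds a large universal constant, and
\[
T=m^{c_0/200},\qquad t_-=\frac1{Tm},\qquad t_+=\frac Tm,\qquad h=\frac1{T^{24}m},\qquad\Omega=\frac m{T^{100}}\ge\sqrt m .
\]
The grid $\mathcal G=(t_-+h\mathbb Z)\cap[t_-,2t_+]$ has at most $3T^{25}$ points.

\begin{proposition}\label{prop:good}
With probability at least $1-CK^4T^{-1/4}$, the following hold:
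\begin{itemize}
\item[(i)] $|f(z)|\le m^3$ for $|z|\le e^{-t_-/2}$;
\item[(ii)] $N(t_-)>m\ge N(t_+)$;
\item[(iii)] $N(t)-N(t+h)\le C_1m\log m/T$ for all $t\in\mathcal G$, where $C_1\ge1$ is universal;
\item[(iv)] for all $t\in\mathcal G$, $f$ has no zero on $|z|=e^{-t}$ and $\sum_{k\ne0}|\widehat X_t(k)|\,e^{-|k|h}/|k|\le\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Use Markov's inequality and $\E\sum_j|a_j|e^{-jt_-/2}\le CTm$.

(ii) The upper bound follows from $\E N(t_+)\le CK^2m/T$. For the lower bound, Jensen's formula and the concavity of the logarithm give
\begin{align*}
\frac{N(t_-)}m\ge\int_{t_-}^{1/m}N(t)\,dt&=\frac12\log T+\int\log|F_{t_-}|\,d\theta-\int\log|F_{1/m}|\,d\theta\\
&\ge\frac12\log T-\log\int|F_{t_-}|^{-1}d\theta-\log\int|F_{1/m}|\,d\theta .
\end{align*}
The last two integrals have expectation at most $CK^2$. Outside probability $CK^2T^{-1/4}$ both are at most $T^{1/4}/2$, and then $N(t_-)/m\ge\log4>1$.

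(iii) Let $\phi(w)=f(e^{-w})$. Cover the rectangle $[t_-,3t_+]\times[0,2\pi]$ by the discs of radius $t_-/8$ centered at a maximal $t_-/8$-separated subset of it. There are at most $CT^3m$ discs. Since $a_0$ has bounded density, $|\phi|\ge m^{-3}$ at all the centers outside probability $CK/m$. By (i) and Jensen's formula, each disc then contains at most $C\log m$ zeros.

Call a disc \emph{steep} if $|\phi'|>T^3t_-^{-3/2}$ somewhere on the concentric disc of twice the radius. We have $\E|\phi'(w)|^2\le Ct_-^{-3}$ for $\re w\ge t_-/2$. By the mean value inequality for $|\phi'|^2$, each disc is steep with probability at most $CT^{-6}$. So, outside probability $CT^{-2}$, at most $m/T$ discs are steep, and together they contain at most $Cm\log m/T$ zeros.

Fix $t\in\mathcal G$. Let $w$ be a zero of $\phi$ in the rectangle, with $t<\re w\le t+h$, lying in a disc that is not steep. For $|\theta+\im w|\le h$,
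\[
|F_t(\theta)|\le\sqrt{2t_+}\cdot2h\cdot T^3t_-^{-3/2}\le3T^{-19}.
\]
Each $\theta$ modulo $2\pi$ arises in this way from at most $C\log m$ zeros, because those zeros lie in a bounded number of discs. Hence there are at most $C(\log m)Y_t/h$ such zeros, where $Y_t$ is the measure of $\{\theta:|F_t(\theta)|\le3T^{-19}\}$. By Lemma \ref{lem:ball}(c),
\[
\Prob(Y_t/h>m/T)\le T^{50}\,\E Y_t^2\le CT^{50}(K^4T^{-76}+T/m)\le CK^4T^{-26}.
\]
A union bound over $\mathcal G$ proves (iii).

(iv) By Lemma \ref{lem:fourier}, each sum has expectation at most $CK^2Tm^{1-c_0}\log m=CK^2\Omega T^{-99}\log m$. Use Markov's inequality and a union bound over $\mathcal G$.
\end{proof}

\subsection{Clustering of zeros}

\begin{theorem}[Clustering for every $n$]\label{thm:all}
Let $(a_j)_{j\ge0}$ satisfy \eqref{A}, $\E a_j=0$ and $\E a_j^2=1$. There are universal $C,c>0$ such that, for all $m\ge1$,
\[
\Prob\Big(\sup_{n\ge0}\dBL(\nu_{P_{mn}},\mu)>m^{-c}\Big)\le CK^4m^{-c}.
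\]
In particular, for $\delta\in(0,1)$ and $m\ge(CK/\delta)^C$, with probability greater than $1-\delta$ we have $\dBL(\nu_{P_{mn}},\mu)\le\delta$ for all $n$.
\end{theorem}

\begin{proof}
We may assume that $m$ is large and $K\le m$. It suffices to bound the supremum by $C\sqrt{\log m/T}$ outside probability $CK^4T^{-1/4}$. For $n\le m^2/T$ this follows from Theorem \ref{thm:ratio} with $\delta=m^{-3}$, Proposition \ref{prop:disc} and a union bound.

Put $d=4C_1m\log m/T$ and $s=\Omega/d$, so that $2t_+\le s\le1$. Assume (i)--(iv) of Proposition \ref{prop:good}, that $a_0\neq0$, and that
\begin{equation}\label{net}
|f(e^{-s}\omega)|\ge m^{-2}\quad\text{whenever }\omega^{m+1}=1 .
\end{equation}
Condition \eqref{net} fails with probability at most $2K/m$. The rest of the proof is deterministic.

Let $n>m^2/T$, so that $nh\ge20\Omega$, and let $(P,Q)$ be a Pad\'e pair. As $a_0\ne0$ we have $P\not\equiv0$, and we normalize so that $M_P(1)=1$. We shall use freely that $e^{2T}m^C\le e^\Omega$ for large $m$.

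\smallskip\noindent\emph{Step 1: factorization.}
For $t\in\mathcal G$ write $f=W_tg_t$, where $W_t$ is the monic polynomial formed from the zeros of $f$ in $|z|<e^{-t}$. On $|z|=e^{-t}$, the function $zg_t'/g_t$ has only positive frequencies and $zW_t'/W_t$ has only nonpositive ones. Their sum is $X_t$, so
\[
\log\frac{g_t(z)}{g_t(0)}=\sum_{k\ge1}\frac{\widehat X_t(k)}k(ze^t)^k,\qquad
\log\frac{W_t(z)}{z^{N(t)}}=-\sum_{k\ge1}\frac{\widehat X_t(-k)}k(ze^t)^{-k},
\]
inside and outside this circle respectively. By (iv),
\begin{equation}\label{factors}
\Big|\log\Big|\frac{g_t(z)}{g_t(0)}\Big|\Big|\le\Omega\quad(|z|\le e^{-t-h}),\qquad
\Big|\log\Big|\frac{W_t(z)}{z^{N(t)}}\Big|\Big|\le\Omega\quad(|z|\ge e^{-t+h}).
\end{equation}
Now let $t$ be the smallest point of $\mathcal G$ with $N(t)\le m$. By (ii), the points $t-h,\dots,t+3h$ lie in $\mathcal G$, and $N(t-h)>m$. Set
\[
g=g_t,\qquad W=W_{t+3h},\qquad m_1=\deg W,\qquad\rho=e^{-t-2h}.
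\]
By (iii), $m-d\le m_1\le m$. The second bound in \eqref{factors} applies to $W$ on $|z|\ge\rho$. As $\rho^m\ge e^{-2T}$, it gives $|W|\ge e^{-2\Omega}$ on $|z|=\rho$.

\smallskip\noindent\emph{Step 2: $W$ nearly divides $P$.}
Dividing \eqref{pade} by $g$ gives $QW_t-P/g=O(z^{m+n+1})$. Since $\deg QW_t\le m+n$, the polynomial $QW_t$ is the Taylor section of $P/g$ of order $m+n$. Cauchy's estimates on $|z|=e^{-t-h}$ and \eqref{factors} yield
\[
|Qf-P|=|g|\,|QW_t-P/g|\le\frac{e^{2\Omega-nh}}{1-e^{-h}}\le e^{-17\Omega}\qquad\text{on }|z|=\rho .
\]
Write $P=WS+R$ with $\deg R<m_1$ and $\deg S\le d$. The function $S-Qf/W$ is holomorphic in the unit disc, while $R/W$ is holomorphic on $|z|\ge\rho$ and vanishes at infinity. Thus, for $|z|=1$,
\[
\frac{R(z)}{W(z)}=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{P(\zeta)-Q(\zeta)f(\zeta)}{W(\zeta)}\,\frac{d\zeta}{z-\zeta}.
\]
It follows that $M_R(1)\le e^{\Omega}e^{-15\Omega}/(1-\rho)\le e^{-13\Omega}$. Since $M_P(1)=1$ and $M_W(1)\le e^\Omega$, we also get $M_S(1)\ge e^{-\Omega}/2$.

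\smallskip\noindent\emph{Step 3: growth of $P$.}
On $|z|=e^s$ we have $|W|\ge e^{sm_1-\Omega}$ and $|R|\le e^{sm_1-13\Omega}$. Since $M_S(e^s)\ge M_S(1)$ and $sd=\Omega$,
\[
M_P(e^s)\ge e^{sm_1-3\Omega}\ge e^{sm-4\Omega}.
\]
By (i), $|f/W|\le e^{3\Omega}$ on $|z|=\rho$, and hence inside this circle. So $|W|\ge e^{-4\Omega}$ at the $m+1$ points in \eqref{net}. By the discrete Parseval identity, at one of these points $|S|\ge e^{-sd}\|S\|_2\ge e^{-3\Omega}$. Therefore
\[
M_P(e^{-s})\ge e^{-7\Omega}-e^{-13\Omega}\ge e^{-8\Omega}.
\]
Proposition \ref{prop:disc} now applies with $\alpha=8\Omega/(ms)=8d/m\le C\log m/T$.
\end{proof}

\section{Discrete data}\label{sec:discrete}

We now assume only that the $a_j$ are independent and that, for some fixed $\varepsilon>0$,
\begin{equation}\label{D}
\E|a_j|\le\gamma,\qquad\mathcal L(a_j,\varepsilon)\le b<1\qquad\text{for all }j .
\end{equation}
Constants in this section may depend on $\gamma,\varepsilon,b$, and $m$ is large in terms of them. The matrices in \eqref{systems} may now be singular. In place of Lemma \ref{lem:wegner} we use a quantitative form of the cross-multiplication by which one proves that Pad\'e approximants are unique.

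We consider $n\le m$, so we replace $f$ by $f_{2m}$. Let $p=O(\log m)$ be the least integer with $b^p\le m^{-8}$, and put
\[
k=\lceil(m\log m)^{2/3}\rceil,\qquad h=C_2(\log m)^2/k,\qquad J=\lceil40m/k\rceil,
\]
with $C_2$ chosen in the next proof. Then $Jh\le Ck/m$.

For a polynomial $V$ with $\deg V\le m$ and $M_V(1)=1$, the function $\psi_V(s)=\log M_V(e^s)$ is convex, with slopes in $[0,\deg V]$. For an integer $\sigma\ge0$, say that $V$ has \emph{slope $\sigma$ at $s$} if the difference quotients of $\psi_V$ over $[s-h,s]$ and $[s,s+h]$ both lie in $[\sigma,\sigma+k/20]$. Among any $J$ consecutive points of $h\mathbb Z$ there is one at which these quotients differ by at most $k/40$. At that point $V$ has some slope $\sigma\le\deg V$.

\begin{lemma}\label{lem:gap}
With probability at least $1-C/m^2$, we have $\|f\|_1\le m^3$ and the following holds. Let $0\le\ell\le m$ and $j_0\ge0$ be integers with $j_0+\ell+k\le2m+1$. Let $V$ have degree at most $\ell$, $M_V(1)=1$, and slope $\sigma$ at some $s\in h\mathbb Z\cap[-1,0]$, where $2\sigma\le j_0+\ell$. Then
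\begin{equation}\label{nogap}
\max_{j_0\le j<j_0+\ell+k}|[Vf]_j|\ge e^{2\psi_V(s)-k}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\|f\|_1$ is Markov's inequality. Divide $|z|=e^s$ into $20m$ equal arcs, and let $I$ be one containing a maximum point of $|V|$. By Bernstein's inequality, $|V|\ge M_V(e^s)/2$ on $I$. Define the \emph{type} of a violation of \eqref{nogap} to be $(\ell,j_0,s,\sigma,\lfloor\psi_V(s)\rfloor,I)$. There are at most $Cm^6$ types.

Fix a type and put $t=j_0+\ell-2\sigma+\lfloor k/2\rfloor$. The window $\{t,\dots,t+p-1\}$ lies in $[0,2m]$. Suppose that $f$ and $\tilde f$ have $\ell_1$-norm at most $m^3$, agree outside the window, and admit violations $V$ and $\tilde V$ of this type. Write $f-\tilde f=z^tD$ with $\deg D<p$. We claim that all coefficients of $D$ have modulus less than $\varepsilon$.

Suppose not. Then $M_D(e^s)\ge\varepsilon e^{-p}$. Lagrange interpolation at $p$ equally spaced points of $I$ gives $M_D(e^s)\le p(Cmp)^p\max_I|D|$, so $\max_I|D|\ge e^{-C\log^2m}$. Put $G=V\tilde VD$ and $y=\psi_V(s)+\psi_{\tilde V}(s)$. Then $M_G(e^s)\ge e^{y-C\log^2m}$, and some index $j$ satisfies
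\begin{equation}\label{big}
|[G]_j|\ge|[G]_j|e^{js}\ge e^{y-C\log^2m}.
\end{equation}
Cauchy's estimates on $|z|=e^{s\pm h}$ give
\[
|[G]_j|e^{j(s+h)}\le2m^3e^p\,e^{y+(2\sigma+k/10)h},\qquad|[G]_j|e^{j(s-h)}\le2m^3e^{y-2\sigma h}.
\]
Comparing with \eqref{big} yields $|j-2\sigma|\le k/10+C(\log m)^2/h$, with $C$ independent of $C_2$. Choose $C_2$ so that this is at most $k/5$. Then $j_0+\ell\le t+j<j_0+\ell+k$. Therefore
\[
[G]_j=\big[\tilde V\cdot(Vf)-V\cdot(\tilde V\tilde f)\big]_{t+j}
\]
involves only coefficients of $Vf$ and $\tilde V\tilde f$ with indices in the range of \eqref{nogap}. Hence $|[G]_j|\le2\sqrt{m+1}\,e^{y+1-k}$, contradicting \eqref{big}. This proves the claim.

Thus, given the coefficients outside the window, a violation of the fixed type with $\|f\|_1\le m^3$ confines each of the other $p$ coefficients to an open interval of length $2\varepsilon$. This has probability at most $b^p\le m^{-8}$. Sum over the types.
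\end{proof}

\begin{theorem}\label{thm:discrete}
Let the $a_j$ be independent and satisfy \eqref{D}, and let $m\ge2$. With probability at least $1-C/m^2$, for all $n\le m$ every $[m,n]$-Pad\'e pair $(P,Q)$ has $P\not\equiv0$ and
\[
\dBL(\nu_P,\mu)\le Cm^{-1/6}(\log m)^{1/3}.
\]
On the same event, this bound also holds for $\nu_Q$ when $n=m$.
\end{theorem}

\begin{proof}
Work on the event of Lemma \ref{lem:gap}. Assume also that $|a_j|\ge\varepsilon$ for some $j<p$, which fails with probability at most $b^p$. Normalize so that $M_Q(1)=1$.

We first show that, for a large $C_3$, one of the first $k$ and one of the last $k$ of the numbers $q_0,\dots,q_n$ have modulus at least $e^{-C_3k}$. This is clear if $n<k$. Otherwise, suppose that the first $k$ are all smaller. Delete them, divide by $z^k$ and renormalize. This gives $V$ with $M_V(1)=1$, degree at most $\ell=n-k$, and
\[
|[Vf]_j|\le2m^3e^{-C_3k}\qquad(j_0\le j<j_0+\ell+k),
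\]
where $j_0=m+1-k$. If instead the last $k$ are all smaller, deleting them gives the same with $j_0=m+1$. In both cases $j_0\ge\ell$. Choose $s\in h\mathbb Z\cap[-Jh,0]$ at which $V$ has a slope $\sigma\le\ell$. Then $2\sigma\le j_0+\ell$ and $\psi_V(s)\ge-mJh\ge-Ck$, which contradicts \eqref{nogap} for large $C_3$. We conclude that
\begin{equation}\label{Qends}
M_Q(e^{-2})\ge e^{-Ck},\qquad M_Q(e)\ge e^{n-Ck}.
\end{equation}
With Proposition \ref{prop:disc}, this proves the assertion about $Q$.

By \eqref{Qends} and convexity, the slopes of $\psi_Q$ on $(-\infty,-1/4]$ are at most $Ck$. So $Q$ has a slope $\sigma\le Ck$ at some $s\in h\mathbb Z\cap[-1,-1/2]$, and $\psi_Q(s)\ge-Ck$. Apply \eqref{nogap} with $V=Q$, $\ell=n$ and $j_0=m+1-k$. Since $[Qf]_j=0$ for $m<j\le m+n$, some $j>m-k$ has $|p_j|\ge e^{-Ck}$. Hence $M_P(e)\ge e^{m-Ck}$.

Finally, if $U$ is holomorphic and $|U|\le1$ in the unit disc, the Poisson inequality gives
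\[
\int\log|U(e^{-1+i\theta})|\,d\theta\ge C\log M_U(e^{-2}).
\]
Apply this to $Q$ and to $f/m^3$, noting that $M_f(e^{-2})\ge\varepsilon e^{-2p}$. Adding the two inequalities gives $M_{Qf}(1/e)\ge e^{-Ck}$. On $|z|=1/e$ we have $|Qf-P|\le m^4e^{-m}$, so $M_P(1/e)\ge e^{-Ck}$. As $M_P(1)\le m^4$, Proposition \ref{prop:disc} applies with $s=1$ and $\alpha=Ck/m$.
\end{proof}

\begin{example}
Every integrable, nonconstant i.i.d.\ sequence satisfies \eqref{D}. By the Borel--Cantelli lemma, the zeros of its diagonal Pad\'e numerators and denominators almost surely cluster uniformly around the unit circle. In particular this holds for $\sum_j\pm z^j$ with independent uniform signs.
\end{example}

\section{Log-concave data}\label{sec:lc}

Independence entered Theorem \ref{thm:ratio} only through P1 and P2. We verify these for log-concave vectors that are isotropic, that is, centered with identity covariance. We use three standard facts \cite[Section 5]{LV}:
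\begin{itemize}
\item Linear images of log-concave vectors are log-concave.
\item A centered log-concave variable is nonnegative with probability at least $1/e$.
\item Isotropic log-concave densities are bounded by $1$ on $\mathbb R$ and by a universal constant on $\mathbb R^2$.
\end{itemize}
The statement about level sets in the next proof is also well known, cf.\ \cite{Kl}.

\begin{lemma}\label{lem:lc}
If $\rho$ is an isotropic log-concave density on $\mathbb R^d$, then $\int_{\mathbb R^{d-1}}\sup_{x\in\mathbb R}\rho(y,x)\,dy\le Cd$.
\end{lemma}

\begin{proof}
Take $\rho$ upper semicontinuous, with its maximum $M$ attained at $\xi_0$. Integrating $\rho((\xi+\xi_0)/2)\ge\sqrt{M\rho(\xi)}$ gives $\int\sqrt{M\rho}\le2^d$. So the complement of the convex set $\{\rho\ge e^{-6d}M\}$ has mass at most $2^de^{-3d}<1/10$. Every half-space meeting the centered ball of radius $1/10$ has mass at least $1/e-1/10$. By separation, the convex set contains this ball.

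With $\lambda=1/(2d)$, log-concavity now gives
\[
\rho\big((1-\lambda)y,(1-\lambda)x+\lambda u\big)\ge e^{-3}\rho(y,x)\qquad(|u|\le1/10).
\]
Hence $\int\rho((1-\lambda)y,x')\,dx'\ge c\lambda\sup_x\rho(y,x)$. Integrate in $y$ and use $(1-\lambda)^{-(d-1)}\le2$.
\end{proof}

\begin{corollary}
Let $m,n\ge1$ and $\delta\in(0,1)$, and let $(a_0,\dots,a_{m+n})$ be isotropic and log-concave. With probability at least $1-\delta$,
\[
\log L(P_{mn})\le C\Big(1+\frac nm\Big)\log\frac{e(m+n)}\delta .
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:lc} gives P1, and with it the first bound in P2, for $K=C(m+n)$. The planar vector $f_N(z)$ is log-concave. Its covariance matrix dominates that of $a_0+a_1z$, whose determinant is $(\im z)^2$. So its density is at most $C/|\im z|$, which gives the second bound in P2. The proof of Theorem \ref{thm:ratio} now applies with this $K$ and $\gamma=1$.
\end{proof}

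For fixed $\delta$, this extends the log-concave result of \cite[Section 5]{DV} from $n$ of order $m/\log m$ to $n$ of order $m^2/\log m$.

\appendix
\section{Growth and discrepancy}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Assume $\alpha\le1$ and $M_P(1)=1$. Since $x\mapsto\log M_P(e^x)$ is convex, the hypotheses also hold with $s=1$. Put
\[
u(z)=\frac1m\log|P(z)|-\log^+|z| .
\]
Then $u\le0$ and $\Delta u=2\pi(\nu_P-\mu)$. Both $u(z)$ and $u(1/z)$ are subharmonic in the unit disc, and each is at least $-\alpha$ at some point of modulus $1/e$. At such a point, the Poisson kernels of the circles of radii in $[1/2,1)$ are bounded below by a universal constant. Hence the mean of $|u|$ over $|z|=r$ is at most $C\alpha$ for $1/2\le r\le2$, $r\neq1$. For smooth $\phi$ supported in $\{1/2<|z|<2\}$, it follows that
\begin{equation}\label{smooth}
\Big|\int\phi\,d(\nu_P-\mu)\Big|\le C\alpha\|\Delta\phi\|_\infty .
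\end{equation}

Fix a smooth $0\le\chi\le1$ supported in this annulus and equal to $1$ on the unit circle. Since $\nu_P$ has mass at most $1$, \eqref{smooth} gives $\int(1-\chi)\,d\nu_P\le C\alpha$. Let $\|\varphi\|_\infty+\|\varphi\|_{\rm Lip}\le1$, and let $\varphi_\tau$ be a mollification of $\varphi$ at scale $\tau\le1$. Then $|\varphi-\varphi_\tau|\le\tau$ and $\|\Delta(\chi\varphi_\tau)\|_\infty\le C/\tau$. Applying \eqref{smooth} to $\chi\varphi_\tau$ gives
\[
\Big|\int\varphi\,d(\nu_P-\mu)\Big|\le2\tau+C\alpha+C\alpha/\tau .
\]
Choose $\tau=\sqrt\alpha$.

For the last assertion, note that $\min(|p_0|,|p_m|)\ge\|P\|_1/L(P)^2$. Since $M_P(1/e)\ge|p_0|$ and $M_P(e)\ge e^m|p_m|$, the hypotheses hold with $s=1$ and $\alpha=2\log L(P)/m$.
\end{proof}

\end{document}
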